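# Counterflow Vortex Tangles of Arbitrary Topology at Every Supercritical Velocity in Two-component Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that counter-superflow of two miscible Bose-Einstein condensates can generate any vortex tangle as soon as the relative velocity exceeds the critical value of linear theory. Given two disjoint links, we construct arbitrarily small periodic perturbations whose evolution under the 3D coupled Gross-Pitaevskii equations contains the first link in one component and the second in the other. The vortex line density stays bounded below as the perturbation tends to zero. The result holds for all masses, densities and miscible couplings with nonzero intercomponent interaction, and it fails below the critical velocity. The mechanism is a cascade of long-wave instabilities that creates regions of dilute, highly supersonic counterflow.

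## 1 Introduction

Quantum turbulence (QT) is a disordered tangle of quantized vortices, and a basic question is how a vortex-free flow can produce one. In thermal counterflow of superfluid $^4$He the tangle grows from remnant vortices. Two miscible Bose-Einstein condensates (BECs) flowing through each other have no such seeds, so the instability must create every vortex.

Law *et al.* [1] found that this flow is linearly unstable above a critical relative velocity $V_c$ (see also [2]), and Hamner *et al.* [3] observed the instability. Ishino, Takeuchi and Tsubota [4] showed numerically that the unstable modes turn into solitons, then vortices, and finally a tangle in both components. Their later simulations [5,6] followed the reconnections and measured the line density. Recent work treats the integrable Manakov limit [7]. For strictly miscible BECs, we know of no proof that a small disturbance creates even one vortex line. Nor was it known whether the threshold for vortices equals $V_c$, or which tangles can occur.

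The closest rigorous result is that of Enciso and Peralta-Salas [8], who realize arbitrary reconnections in the single-component Gross-Pitaevskii (GP) equation. They shrink the pattern until the equation is nearly linear, and their data are not required to be small in high Sobolev norms.

In this work we prove that every tangle, at its prescribed size, arises from arbitrarily small disturbances at every supercritical velocity. Several tools are borrowed:

- Layers that grow on earlier layers appear in the blow-up constructions of Córdoba and Martínez-Zoroa [9].
- Our single layer follows Duchon and Robert [10], and the use of high-order approximations follows Grenier [11].
- Knotted Helmholtz waves are constructed as in [12].
- Vortices in the halo of fast condensate collisions were found numerically in [13].
- Avoiding resonances by choosing the small parameter goes back to Malchiodi and Montenegro [14], and our weighted estimate is of Calderón's type [15].

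## 2 Instability of counter-superflow

We set $\hbar=1$. The wave functions obey
$$i\partial_t\Psi_j=-\frac{\Delta\Psi_j}{2m_j}+\sum_{j'}g_{jj'}|\Psi_{j'}|^2\Psi_j,\qquad j=1,2. \tag{1}$$
The symmetric matrix $g$ is positive definite (miscibility), and $g_{12}\ne0$. The counterflow is $\Psi_j^0=\sqrt{n_j}\,e^{i(m_j\mathbf V_j\cdot\mathbf x-\mu_jt)}$, with $V_R=|\mathbf V_1-\mathbf V_2|$. Multiplying any uniform state with densities $\rho_j$ and velocities $\mathbf u_j$ by $1+W_j$ gives
$$i(\partial_t+\mathbf u_j\cdot\nabla)W_j+\frac{\Delta W_j}{2m_j}=(1+W_j)\sum_{j'}g_{jj'}\rho_{j'}\big(|1+W_{j'}|^2-1\big). \tag{2}$$

Consider flows depending on one coordinate $x$, with constant transverse velocities. Let $u_j$ be the velocities along $x$, and put $z=(\rho_1,\rho_2,u_1,u_2)$ and $w=u_1-u_2$. After multiplying lengths and times by $h$, Eq. (1) becomes
$$\partial_tz+\partial_x\big(F(z)+h^2\mathcal Q[z]\big)=0. \tag{3}$$
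The density components of $F$ are $\rho_ju_j$, and its velocity components are $u_j^2/2+\sum_{j'}g_{jj'}\rho_{j'}/m_j$. The quantum pressure $\mathcal Q$ has only the velocity components $-\partial_x^2\sqrt{\rho_j}/(2m_j^2\sqrt{\rho_j})$. With $c_j^2=g_{jj}\rho_j/m_j$, the eigenvalues of $F'(z)$ satisfy
$$[(\lambda-u_1)^2-c_1^2]\,[(\lambda-u_2)^2-c_2^2]=\frac{g_{12}^2\rho_1\rho_2}{m_1m_2}. \tag{4}$$
There is always exactly one root above all four numbers $u_j\pm c_j$ and one below them, and these two outer roots are simple.

For $0\le w\le c_1+c_2$, the maximum of the left side of (4) between its extreme zeros is
$$M(w)=\max\{(c_1^2-a_1^2)(c_2^2-a_2^2):\ a_1+a_2=w,\ 0\le a_j\le c_j\}.$$
This decreases strictly from $c_1^2c_2^2$ to $0$. The critical velocity $V_c$ is the value of $w$ at which $M$ equals the right side of (4), with $\rho_j=n_j$. For $V_c<w<c_1+c_2$ the two inner roots are nonreal. For the symmetric parameters of [4], $V_c=2\sqrt{(g-g_{12})n/m}$.

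By a link we mean a finite union of disjoint, oriented, smooth closed curves in $\mathbb R^3$. We write $\Psi_j=\Psi_j^0(1+W_j)$.

**Theorem.** *Let $V_R>V_c$, let $\Gamma_1,\Gamma_2$ be disjoint links, and let $d>0$. There are $c,\ell>0$ with the following property. For all integers $r\ge3$ and $p\ge1$, there are arbitrarily large $L$ and solutions of (1) on $0\le t\le T=L/2\pi$ such that:*

*(i) $W$ is periodic, with a rectangular cell having one side $L$ and two sides in $[\ell/2,\ell]$, and $\|W(0)\|_{H^r(\mathrm{cell})}\le L^{-p}$.*

*(ii) At time $T$ the cell contains at least $cL$ disjoint translates of a fixed ball containing $\Gamma_1\cup\Gamma_2$. In each, $\Psi_j$ has singly quantized vortex lines, with the prescribed orientation, within $C^1$-distance $d$ of the translate of $\Gamma_j$, for $j=1,2$. Within distance $c$ of each such line, $\Psi_j$ has no other zeros.*

The norm in (i) is not divided by the volume. By (ii), the line density of each component is bounded below independently of the size of the perturbation. Other vortices may be present as well.

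The threshold is sharp, by the standard energy-momentum argument. Let $V_R<V_c$, and choose the frame in which $\mathbf V_1,\mathbf V_2$ are antiparallel, with speeds equal to the maximizers in $M(V_R)$. The conserved quantity
$$\sum_jn_j\!\int\!\Big[\frac{|\nabla W_j|^2}{2m_j}+\mathbf V_j\cdot\mathrm{Im}(\bar W_j\nabla W_j)\Big]+\frac12\sum_{jj'}g_{jj'}n_jn_{j'}\!\int\!(|1+W_j|^2-1)(|1+W_{j'}|^2-1)$$
then has quadratic part at least $C^{-1}(\|\nabla W\|^2+\|\mathrm{Re}\,W\|^2)$. Fix the constant phases of $\Psi_j$ by $\int\mathrm{Im}\,W_j=0$. The quadratic part then exceeds $C^{-1}L^{-2}\|W\|_{H^1}^2$, and the rest is $O(\|W\|^3_{H^1})$. Hence (i) with $p\ge4$ gives $\|W(t)\|_{H^1}\le CL^{1-p}$ as long as the solution exists. This excludes (ii), since some circle around each alleged vortex would have zero winding.

From now on $V_R>V_c$.

## 3 The dynamics of counter-superflow in a 1D cascade

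Let $\mathcal E$ be the open set of states at which (4) has a root $\lambda_+$ with $\mathrm{Im}\,\lambda_+>0$. Let $v(z)$ be its eigenvector, normalized by $\delta\rho_1=1$. A growing wave displaces the local state within the plane $\mathcal D=\{\mathrm{Re}(av):a\in\mathbb C\}$. We first show that such displacements can dilute both components.

**Lemma 1.** *There are an $x$ axis with $(\mathbf V_1-\mathbf V_2)_\perp\ne0$ and constants $\hat n_j>0$, $\hat w$ with the following property. For arbitrarily small $\nu$, a piecewise smooth path in $\mathcal E$ tangent to $\mathcal D$ joins the initial state $z^0$ to a state $Z_*$ with $\rho_j=\nu\hat n_j$ and $w=\sqrt\nu\,\hat w$.*

*Proof.* Replacing $\rho_j$ by $m_j\rho_j$ and $g_{jj'}$ by $g_{jj'}/m_jm_{j'}$, we may take $m_j=1$. With $\xi_j=\lambda-u_j$, eigenvectors satisfy
$$\delta u_j=\xi_j\delta\rho_j/\rho_j,\quad(\xi_1^2-c_1^2)\delta\rho_1=g_{12}\rho_1\delta\rho_2,\quad(\xi_2^2-c_2^2)\delta\rho_2=g_{12}\rho_2\delta\rho_1.$$
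If $\delta\rho_2/\delta\rho_1$ were real for $\lambda_+$, both $\xi_j^2$ would be negative, and the left side of (4) would exceed $c_1^2c_2^2$. This contradicts miscibility. Thus $\mathcal D$ projects isomorphically onto the $(\rho_1,\rho_2)$ plane. By Galilean invariance it defines a plane field in the space $(\rho_1,\rho_2,w)$.

Let $l,l'$ be analytic left eigenvectors of the two outer roots, and put $e=(0,0,1,1)$. The plane field is the kernel of $\omega=(l'\cdot e)l-(l\cdot e)l'$. This form is analytic for all $\rho_j>0$ and all real $w$, so we can test its integrability at large $w$.

There, up to $O(w^{-3})$, one inner eigenvector is
$$\delta\rho_1=1,\quad\delta\rho_2=\frac{g_{12}\rho_2}{w^2},\quad\delta w=-\frac{c_1}{\rho_1}-\frac{g_{12}}w-\frac{g_{12}}{w^2}\Big(c_1+\frac{g_{12}\rho_2}{2c_1}\Big),$$
and the other follows from $1\leftrightarrow2$. With $I=w+2c_1+2c_2$, the plane is $dI=f_1d\rho_1+f_2d\rho_2$, where
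$$f_1=-\frac{g_{12}}I-\frac{g_{12}}{I^2}\Big(3c_1+c_2+\frac{g_{12}\rho_2}{2c_1}\Big)+O(I^{-3})$$
and $f_2$ follows from $1\leftrightarrow2$. These expansions are analytic in $1/I$ and may be differentiated. The Frobenius obstruction is
$$(\partial_{\rho_2}+f_2\partial_I)f_1-(\partial_{\rho_1}+f_1\partial_I)f_2=\frac{g_{12}}{2I^2}\Big[\frac{g_{11}-g_{12}}{c_1}-\frac{g_{22}-g_{12}}{c_2}\Big]+O(I^{-3}).$$
The bracket vanishes identically only if $g_{11}=g_{12}=g_{22}$, which is excluded. By analyticity, $\omega\wedge d\omega\neq0$ on a dense subset of $\mathcal E$.

By tilting the axis, the initial $w$ can be given any value in $(V_c,\min(V_R,c_1+c_2))$. The tangent lifts of short straight segments from $(n_1,n_2)$, started at these values of $w$, fill an open set. So for some tilt we reach a point $(\hat n_1,\hat n_2,\hat w)$ with $\omega\wedge d\omega\ne0$.

The Chow-Rashevskii theorem [16] states that all points near such a point can be reached from it by short piecewise smooth tangent paths. In particular we reach $(\nu_0\hat n_1,\nu_0\hat n_2,\sqrt{\nu_0}\hat w)$ for some $\nu_0<1$. This scaling preserves $\mathcal E$ and $\mathcal D$, so repeating the scaled path reaches every power of $\nu_0$. ∎

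Next we follow this path with $N$ nested waves. Put $\delta=1/N$, let $1/\varepsilon$ be a large integer, and set
$$k=\varepsilon^{-N},\qquad\kappa=h^2k^2/\varepsilon,\qquad\tau=k^{-1}-t.$$

**Lemma 2.** *Given the path, there are a compact set $\mathcal K\subset\mathcal E$ and a constant $C_0$ with the following property. For large $N$, any order $P$, small $\varepsilon$ and $0\le\kappa\le1$, there is a function $z(x,t)\in\mathcal K$, $2\pi$-periodic in $x$ and defined for $-1\le t\le0$, such that:*

*(a) The error in (3) and $z(\cdot,-1)-z^0$ are $O(\varepsilon^P)$, with $P$ derivatives.*

*(b) All derivatives of $z$ in $(kx,kt,\kappa)$ are bounded uniformly in $\varepsilon$, and $|\partial_xz|+|\partial_tz|\le C_0\delta/\tau$.*

*(c) The set where $|z(x,0)-Z_*|\le C_0\delta$ has measure at least $c_N>0$, independently of $\varepsilon$ and $P$.*

*Proof.* Let $\mathcal K$ be a compact neighbourhood of the path in $\mathcal E$, and let $3\alpha=\min_{\mathcal K}\mathrm{Im}\,\lambda_+$. For $U=\sum_{q\in\mathbb Z}U_q(s)e^{iqy}$, $s\le0$, define the Banach algebra norms
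$$\|U\|_{B^m}=\sum_q(1+|q|)^m\sup_{s\le0}e^{\alpha(1+|q|)|s|}|U_q(s)|.$$
For constant $\bar z\in\mathcal K$, invert $\partial_s+F'(\bar z)\partial_y$ mode by mode. Integrate the growing components from $s=0$ and all others from $s=-\infty$. Every growth rate differs from $\alpha(1+|q|)$ by at least $\alpha(1+|q|)/2$. This gives a right inverse $\mathcal G:B^m\to B^{m+1}$, smooth in $\bar z$.

Let $F_2$ be the quadratic part of $F$. For small $a\in\mathbb C$, the equation
$$U=\mathrm{Re}\big(av\,e^{i(y-\lambda_+s)}\big)-\mathcal G\partial_yF_2(U)$$
is a contraction in $B^0$. Its solution $U(\bar z,a;y,s)$ is smooth in $(\bar z,a)$, equals the first term up to $O(|a|^2)$, and solves $\partial_sU+\partial_yF(\bar z+U)=0$. Translation in $y$ rotates $a$, so $U$ lies in every $B^m$. The equation linearized about $U$ has a right inverse by a Neumann series in $B^0$. Commuting with $\partial_y$ extends it to every $B^m$.

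Write the path as $Z'=\mathrm{Re}(a\,v(Z))$ on $[0,1]$, and let $a_l=O(\delta)$ be the integral of $a$ over $[(l-1)/N,l/N]$. The recursion
$$Z_0=z^0,\qquad Z_l=Z_{l-1}+U(Z_{l-1},a_l;0,0)$$
is an Euler scheme with local error $O(\delta^2)$. Hence $Z_l=Z(l/N)+O(\delta)$.

Put $k_l=\varepsilon^{-l}$. Suppose $z^{l-1}$ has been built and is uniformly smooth in $\kappa$ and $(X,S)=k_{l-1}(x,t)$. With $(y,s)=k_l(x,t)$ and $\bar z=z^{l-1}$, seek
$$z^l=\bar z+\tilde U,\qquad\tilde U=\sum_n\varepsilon^nU_n(X,S;y,s).$$
The equation for $\tilde U$ is
$$(\partial_s+\varepsilon\partial_S)\tilde U+(\partial_y+\varepsilon\partial_X)\Big[F'(\bar z)\tilde U+F_2(\tilde U)+\varepsilon\kappa\frac{k_l^2}{k^2}\big(\mathcal Q[\bar z+\tilde U]-\mathcal Q[\bar z]\big)\Big]=0,$$
where derivatives in $\mathcal Q$ mean $\partial_y+\varepsilon\partial_X$. We treat $\bar z$ and $k_l/k\le1$ as given bounded coefficients.

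Take $U_0=U(\bar z,a_l\vartheta_l(\bar z);y,s)$, where $\vartheta_l$ is a smooth cutoff that equals one at $Z_{l-1}$ and is supported within distance $\delta$ of it. Each later $U_n$ solves the linearized equation with a source made from earlier terms. That source lies in every $B^m$, is smooth in $(X,S,\kappa)$, and vanishes outside the support of the cutoff. So all $U_n$ exist. Truncating at a high order and setting $z=z^N$ gives (a), because every layer is $O(e^{-\alpha/\varepsilon})$ at $t=-1$.

Wherever a layer is nonzero, the state lies within $O(\delta)$ of the path, so $z\in\mathcal K$. Layer $l$ contributes at most $(C\delta+O(\varepsilon))k_le^{\alpha k_lt}$ to the first derivatives. Since the $k_l$ are lacunary, $\sum_lk_l\tau e^{\alpha k_lt}\le C$ independently of $N$. This proves (b).

Finally, $z(x,0)=\mathcal Z(k_1x,\dots,k_Nx)+O(\varepsilon)$, where $\mathcal Z$ is a fixed continuous function on the $N$-torus with $\mathcal Z(0)=Z_N$. The phases $k_lx$ equidistribute as $\varepsilon\to0$, which gives (c). ∎

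## 4 Dynamics of counter-superflow in a dilute 3D system

The cascade leaves the transverse velocities unchanged. At $Z_*$ the relative speed is therefore of order one, while the sound speeds are of order $\sqrt\nu$. We show that this state can grow any tangle. Put
$$m_*=\frac{m_1m_2}{m_1+m_2},\qquad\mathbf K_0=m_*(\mathbf V_1-\mathbf V_2)_\perp,\qquad\zeta=-i\,\mathrm{sgn}(g_{12})\sqrt{\hat n_1/\hat n_2}.$$

**Lemma 3.** *There is a continuous function $\psi$ on the sphere $|\mathbf p|=K_0$, vanishing near $\mathbf K_0$, such that*
$$Y(\mathbf y)=\int e^{i(\mathbf p-\mathbf K_0)\cdot\mathbf y}\psi(\mathbf p)\,dS$$
*has the following property. The functions $1+Y$ and $1+\zeta\bar Y$ vanish transversally, with the prescribed orientations, on links within $C^1$-distance $d/2$ of $\Gamma_1$ and $\Gamma_2$ respectively.*

*Proof.* We may assume the curves analytic. Through each curve pass two analytic strips meeting orthogonally. The Cauchy-Kovalevskaya theorem gives real local solutions $f_1,f_2$ of $(\Delta+K_0^2)f=0$, each vanishing on one strip with unit normal derivative. Then $f_1\pm if_2$ vanishes transversally on the curve, and the sign fixes the orientation. Add $-e^{i\mathbf K_0\cdot\mathbf y}$ near $\Gamma_1$ and $-\bar\zeta^{-1}e^{i\mathbf K_0\cdot\mathbf y}$ near $\Gamma_2$. We obtain a solution $f$ near a union $\mathcal T$ of thin closed tubes, and $e^{-i\mathbf K_0\cdot\mathbf y}f$ has the required property.

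Suppose a distribution supported in $\mathcal T$ annihilates all plane waves with $|\mathbf p|=K_0$. Its outgoing Helmholtz potential has zero far field. By Rellich's lemma and unique continuation, the potential vanishes on the connected complement of $\mathcal T$. The distribution therefore annihilates $f$. By the Hahn-Banach theorem, sums of plane waves approximate $f$ in $C^1(\mathcal T)$. Moving their directions off $\mathbf K_0$ and smearing them gives $\psi$, since transversal zeros survive $C^1$-small changes. ∎

Denote the variables of Eq. (2) by $(\mathbf y,s)$. Let $\mathcal S_\beta$ be the space of smooth $\ell$-periodic functions on $s\le0$ whose derivatives of all orders are $O(e^{\beta s})$.

**Lemma 4.** *For small $\nu$ there are $\beta>0$, $\ell\in2\pi\mathbb N$, a neighbourhood $\mathcal U$ of $Z_*$, and solutions $W^*(\bar z,a)\in\mathcal S_\beta$ of (2) about the states $\bar z\in\mathcal U$, smooth in $(\bar z,a)\in\mathcal U\times[0,1]$, such that:*

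*(a) $W^*(\bar z,0)=0$.*

*(b) At $s=0$, $1+W_j^*(\bar z,1)$ vanishes transversally on a correctly oriented link within $C^1$-distance $3d/4$ of $\Gamma_j$.*

*(c) Equation (2) linearized about $W^*$ has a right inverse on $\mathcal S_\beta$, smooth in $(\bar z,a)$.*

*Proof.* Start with $\bar z=Z_*$. Use the frame with $m_1\mathbf u_1=-m_2\mathbf u_2=\mathbf K$, so that $\mathbf K\to\mathbf K_0$ as $\nu\to0$. Put
$$G_{jj'}=g_{jj'}\sqrt{\rho_j\rho_{j'}},\qquad\sigma=|G_{12}|\propto\nu,\qquad e_j=q^2/2m_j,\qquad\omega_j(\mathbf q)=\mathbf u_j\cdot\mathbf q+e_j.$$

*Growth bound.* Let $\chi_j',\chi_j''$ be the Fourier coefficients of the real and imaginary parts of $\chi_j=\sqrt{\rho_j}W_j$. The linearized equations are
$$(\partial_s+i\mathbf u_j\cdot\mathbf q)\chi_j'=e_j\chi_j'',\qquad(\partial_s+i\mathbf u_j\cdot\mathbf q)\chi_j''=-e_j\chi_j'-2\sum_{j'}G_{jj'}\chi_{j'}'.$$
Call their generator $\mathcal B(\mathbf q)$. For a small constant $\epsilon_0$, set
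$$S_j^2=\frac{e_j+\epsilon_0\sigma}{e_j+\epsilon_0\sigma+2G_{jj}},\qquad\mathcal N=\sum_j\big(S_j^{-1}|\chi_j'|^2+S_j|\chi_j''|^2\big).$$
Since $C^{-1}\sqrt{\epsilon_0}\le S_j\le1$,
$$\partial_s\mathcal N\le2\epsilon_0\sigma\sum_jS_j^{-1}|\chi_j'\chi_j''|+4\sigma\big(S_1|\chi_1''\chi_2'|+S_2|\chi_2''\chi_1'|\big)\le(2+C\sqrt{\epsilon_0})\sigma\mathcal N.$$
Fixing $\epsilon_0$, we obtain, uniformly in $\mathbf q$ and $\nu$,
$$\|e^{s\mathcal B(\mathbf q)}\|\le Ce^{9\sigma s/8}\qquad(s\ge0). \tag{5}$$

*Seeds.* Take $\mathbf q$, bounded away from $0$, within $o(\nu)$ of the sphere
$$|\mathbf K+\mathbf q|^2=K^2-2m_*(G_{11}+G_{22}).$$
Then $\omega_1(\mathbf q)+\omega_2(-\mathbf q)=-G_{11}-G_{22}+o(\nu)$. Up to $o(\nu)$, the pair $\big(\chi_1(\mathbf q),\overline{\chi_2(-\mathbf q)}\big)$ evolves with the frequency matrix
$$\omega_1(\mathbf q)+G_{11}+\begin{pmatrix}0&G_{12}\\-G_{12}&0\end{pmatrix}.$$
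The other two frequencies stay a fixed distance away. So there is a simple mode with growth rate $\sigma+o(\nu)$, frequency $O(\nu)$, and $W_2=\zeta\bar W_1+o(1)$.

Choose finitely many such $\mathbf q\in\mathbb Q^3$ and coefficients $c_{\mathbf q}$ so that, weakly as $\nu\to0$,
$$\sum c_{\mathbf q}\delta_{\mathbf K+\mathbf q}\to\psi\,dS,\qquad\sum|c_{\mathbf q}|\delta_{\mathbf K+\mathbf q}\to|\psi|\,dS.$$
Let $W^{\rm lin}$ be the sum of these modes, with amplitudes $ac_{\mathbf q}$ in the first component. It has a period $\ell\in2\pi\mathbb N$. For $a=1$, $W^{\rm lin}(0)\to(Y,\zeta\bar Y)$ locally in $C^1$.

*Nonlinear terms.* Use the algebra norm $\sum(1+|\mathbf q|)|\hat W(\mathbf q)|$, and solve for $R=W^*-W^{\rm lin}$ by Duhamel's formula from $s=-\infty$. The nonlinearity is $\nu$ times a quadratic and cubic polynomial. Evaluated on $W^{\rm lin}$, it is a sum over pairs and triples of seeds. Each term grows like $e^{\Lambda s}$, with $\mathrm{Re}\,\Lambda>7\sigma/4$ and $\Lambda=O(\nu)$.

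Integrating a term of the $j$th equation with wave vector $\mathbf q'$ applies $\nu(\Lambda-\mathcal B(\mathbf q'))^{-1}$. This is bounded, by (5). By the resolvent identity with the free generator, its action on that term is also $O(\nu/|\Lambda+i\omega_j(\mathbf q')|)$.

Here $\mathbf q'$ is a signed sum of two or three seed vectors. In the limit, such sums fill a set with interior, while $\omega_j=0$ is a sphere. So the tuples with $\omega_j(\mathbf q')=0$ form a proper analytic subset of the product of spheres, which is closed and null. Weak convergence then shows that the first iterate is $o(1)e^{7\sigma s/4}$. Hence, as long as $\|R\|\le e^{7\sigma s/8}$,
$$\|R(s)\|\le o(1)e^{7\sigma s/4}+C\int_{-\infty}^se^{9\sigma(s-s')/8}\,\nu e^{7\sigma s'/8}\|R(s')\|\,ds'.$$
Picard iteration and Gronwall's inequality give $\|R(s)\|\le o(1)e^{7\sigma s/4}$ for all $s\le0$. This proves (a) and (b).

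Now fix $\nu$. With the same seed vectors, these estimates persist for $\bar z$ near $Z_*$. Derivatives in $\mathbf y$, $\bar z$ and $a$ obey the same linear integral inequality, with sources that cost only powers of $s$ and further $\mathbf y$-derivatives. This gives smoothness.

*Right inverse.* Only finitely many lattice modes are not neutral, because the conserved Bogoliubov energy is positive for large $q$. Choose $\beta\in(\sigma/4,\sigma/2)$ different from all their growth rates at $Z_*$, and shrink $\mathcal U$. Invert the constant-coefficient operator on $\mathcal S_\beta$ by integrating from $0$ for rates above $\beta$, and from $-\infty$ otherwise. The remaining source contains a factor $W^*$, so it grows at a rate at least $\beta+7\sigma/8>9\sigma/8$. It is removed by solving forward from $-\infty$, as above. ∎

## 5 Dynamics of counter-superflow in the full GP equations

It remains to turn these approximations into an exact solution. Short waves can amplify an error by $e^{C/h}$, so a small error in (3) is not enough. We use the freedom to adjust the initial data and the length of the cell.

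Fix $\nu,\mathcal U,\ell$ as in Lemma 4, replacing $\ell$ by a multiple so that a ball around the links fits in one period. Then fix $N$ so large that the $3C_0\delta$-ball about $Z_*$ lies in $\mathcal U$ and $\delta$ is small enough for Step 2 below. Take $1/\varepsilon$ divisible by $\ell/2\pi$. Put $h_0=k^{-6}$ and let $h_0\le h\le(1+\varepsilon)h_0$. We work for $-1\le t\le0$ on the torus with periods $2\pi,\ell h_0,\ell h_0$.

We write $\|\cdot\|_m$ for the norm of $L^2_tH^m$, and $\|\cdot\|=\|\cdot\|_0$. The notation $X\preceq X'$ means $X\le\varepsilon^{-C}X'$ for small $\varepsilon$. Here $C$ may depend on $N$ and $r$, but not on $P$ or on the exponents $A,B$ below.

In the scaled variables, $\Phi_j=\sqrt{n_j}\,\Psi_j/\Psi_j^0$ obeys
$$ih\partial_t\Phi_j=-\frac{h^2}{2m_j}\Delta\Phi_j-ih\mathbf V_j\cdot\nabla\Phi_j+\sum_{j'}g_{jj'}(|\Phi_{j'}|^2-n_{j'})\Phi_j. \tag{6}$$
Take $z$ from Lemma 2. Since (3) is a conservation law, the mean of $u_j-V_{j,x}$ is $O(\varepsilon^P)$. After removing this mean, $\partial_x\phi_j=m_j(u_j-V_{j,x})$ defines a periodic phase. Fix its additive function of time by Bernoulli's equation at $x=0$, with $\phi_j(0,-1)=0$. Then $\Phi_j^a=\sqrt{\rho_j}e^{i\phi_j/h}$ solves (6) with error $\preceq\varepsilon^P$.

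Let $\mathcal L_h=ih\partial_t-H$ be the linearization of (6) at $\Phi^a$. The operator $H$ is symmetric for the real $L^2$ product. It is the sum of a constant-coefficient operator and a real-linear multiplication operator $\mathcal V$ whose derivatives are $\preceq1$.

**Lemma 5.** *There is $A$ such that, for all large $P$ and small $\varepsilon$, some $h\in[h_0,(1+\varepsilon)h_0]$ satisfies*
$$\|\chi\|_{-r}\le\varepsilon^{-A}\|\mathcal L_h\chi\|_{-r} \tag{7}$$
*for all smooth $\chi$ vanishing at $t=-1$ and $t=0$.*

*Proof.* Let $B$ be large, $A=(r+6)B$ and $P\ge B$.

*Step 1: a failure of (7) gives a smooth approximate solution.* Put $Q=\varepsilon^{-B}$ and $J=(1-Q^{-2}\Delta)^{-r-5}$. Let $\mathsf m$ be $(1-\Delta)^{n/2}J$ or $(1-\Delta)^{n/2}$, for a fixed integer $n$. Uniformly in $Q$, its symbol obeys
$$|\mathsf m(\mathbf q)-\mathsf m(\mathbf q')|\le C\,\mathsf m(\mathbf q')\langle\mathbf q'\rangle^{-1}\langle\mathbf q-\mathbf q'\rangle^C.$$
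Hence $\|[\mathsf m,\mathcal V]\chi\|_1\preceq\|\mathsf m\chi\|$.

For $\xi=\mathsf m\chi$, differentiate $\langle H\xi,\xi\rangle$ in time. The term $\mathrm{Re}\langle H\xi,iH\xi\rangle$ vanishes, so
$$\sup_t|\langle H\xi,\xi\rangle|\preceq\|\xi\|^2+\|\mathcal L_h\xi\|_1\|\xi\|_1.$$
Since $H$ is elliptic,
$$\|\mathsf m\chi\|_1\preceq\|\mathsf m\chi\|+\|\mathsf m\mathcal L_h\chi\|_1. \tag{8}$$

Suppose $\|\chi\|_{-r}=1$ and $\|\mathcal L_h\chi\|_{-r}<\varepsilon^A$. Iterating (8) gives $\|J\chi\|_5\preceq1+Q^{r+5}\varepsilon^A\preceq1$. Also $\|[J,\mathcal V]\chi\|_1\preceq Q^{-1}\|J\chi\|_1$, so $\|\mathcal L_hJ\chi\|_1\preceq\varepsilon^B$. Finally (8) gives $\|\chi\|_{-r-1}\succeq1$, while $\|\chi-J\chi\|_{-r-1}\le C/Q$. Thus $\|J\chi\|\succeq1$.

Write $J\chi_j=\Phi_j^a(\eta_j/2\rho_j+i\theta_j/h)$ with real $\varphi=(\eta,\theta)$. Then $\varphi$ vanishes at both ends, and
$$\|\varphi\|\succeq1,\qquad\|\varphi\|_5+\|\partial_t\varphi\|_1\preceq1. \tag{9}$$
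With errors $\preceq\varepsilon^B$ in $\|\cdot\|_1$, it satisfies
$$\begin{aligned}&\partial_t\eta_j+\nabla\cdot(\eta_j\mathbf u_j+\rho_j\nabla\theta_j/m_j)=0,\\&(\partial_t+\mathbf u_j\cdot\nabla)\theta_j+\sum_{j'}g_{jj'}\eta_{j'}-\frac{h^2}{4m_j\rho_j}\nabla\cdot\Big(\rho_j\nabla\frac{\eta_j}{\rho_j}\Big)=0.\end{aligned} \tag{10}$$
The weak form of (10) is the symmetric bilinear form
$$\mathcal A_h(\varphi,\varphi')=\iint\Big\{\sum_j\Big[\eta_j'D_j\theta_j+\eta_jD_j\theta_j'+\frac{\rho_j}{m_j}\nabla\theta_j\cdot\nabla\theta_j'\Big]+\eta'\cdot g\eta\Big\}+h^2\mathcal F(\eta,\eta'),$$
where
$$D_j=\partial_t+\mathbf u_j\cdot\nabla,\qquad\mathcal F(\eta,\eta')=\sum_j\iint\frac{\rho_j}{4m_j}\nabla\frac{\eta_j}{\rho_j}\cdot\nabla\frac{\eta_j'}{\rho_j}.$$
Thus $|\mathcal A_h(\varphi,\varphi')|\preceq\varepsilon^B\|\varphi'\|$.

*Step 2: a weighted estimate for long waves.* For $U(x,t)$ vanishing at both ends, we claim
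$$\|\tau^{-2}U\|\le C\big\|\tau^{-1}\big(\partial_tU+\partial_x(F'(z)U)\big)\big\|, \tag{11}$$
with $C$ depending only on $\mathcal K$. Expand $U$ in the eigenvectors of $F'(z)$. By Lemma 2(b), the coupling terms are $O(\delta/\tau)|U|$ and can be absorbed. It suffices to treat $\partial_t+(a+ib)\partial_x$, where either $b\equiv0$ or $|b|\ge3\alpha$.

We have $\tau^{-1}(\partial_t+(a+ib)\partial_x)(\tau f)=X_1+X_2$, with $X_1=f_t+af_x$ and $X_2=ibf_x-f/\tau$. Integration by parts gives
$$2\,\mathrm{Re}\iint X_1\bar X_2=\iint\Big[\Big(\frac1{\tau^2}+\frac{a_x}\tau\Big)|f|^2-b_t\,\mathrm{Im}(f\bar f_x)+b_x\,\mathrm{Im}(f\bar f_t)\Big].$$
If $b\not\equiv0$, then $|f_x|+|f_t|\le C(|X_1|+|X_2|+|f|/\tau)$. In both cases, for small $\delta$, we get $\|X_1+X_2\|^2\ge\frac12\|f/\tau\|^2$. This proves (11).

*Step 3: the approximate solution has short wavelength.* In this step we omit errors $\preceq\varepsilon^{B/2}$. Average (10) over the transverse coordinates, denoting averages by a bar. The vector $U=(\bar\eta_j,\partial_x\bar\theta_j/m_j)$ solves the linearization of (3).

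Put $J_1=(1-h\partial_x^2)^{-1}$. Then
$$\partial_x[F',J_1]U=-2h\partial_x^2J_1(F'_xJ_1U)+h\partial_xJ_1(F'_{xx}J_1U).$$
At each time, the norm of this is at most $C(\delta/\tau+h^{1/2}k^2)\|J_1U\|_{L^2}$. Since $h^{1/2}k^2\approx k^{-1}$, it is absorbed when (11) is applied to $J_1U$. The quantum pressure term, after applying $J_1$, has norm at most $Ch(\|\partial_x\bar\eta\|+k\|\bar\eta\|)$. Therefore
$$\|J_1\bar\eta\|\le Ckh\big(\|\partial_x\bar\eta\|+k\|\bar\eta\|\big).$$
Moreover $\|\bar\eta-J_1\bar\eta\|\le h^{1/2}\|\partial_x\bar\eta\|$, and $\|\eta-\bar\eta\|\le Ch\|\nabla\eta\|$ by Poincaré's inequality. So $\|\eta\|\le Ch^{1/2}\|\nabla\eta\|$.

Testing $\mathcal A_h$ with $\varphi'=(\eta,-\theta)$ cancels the terms containing $D_j$. It gives $\|\nabla\theta\|^2\le C(\|\eta\|^2+h^2\mathcal F(\eta,\eta))$. Altogether,
$$\|\eta\|+\|\nabla\theta\|\le Ch^{1/2}\|\nabla\eta\|. \tag{12}$$
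The second equation in (10) controls the spatial mean of $\theta$. Hence (9) and (12) imply $\|\nabla\eta\|\succeq1$.

Let $\dot{\mathcal A}$ be the derivative of $\mathcal A_h$ with respect to $h^2$ at $h_0$, including the dependence through $z$. By Lemma 2(b), $\dot z=O(k^3)$ and $\partial_x\dot z=O(k^4)$. Also $\mathcal F(\eta,\eta)\ge C^{-1}\|\nabla\eta\|^2-Ck^2\|\eta\|^2$. Using (12),
$$\dot{\mathcal A}(\varphi,\varphi)\ge(C^{-1}-Ck^3h)\|\nabla\eta\|^2\succeq1. \tag{13}$$
The terms of $\mathcal A_h$ with time derivatives do not depend on $h$. So its first and second derivatives in $h^2$ are bounded by $\preceq\|\varphi\|_1\|\varphi'\|_1$.

*Step 4: counting.* Let $\Pi$ project onto the modes $\sin(\pi nt)e^{i\mathbf q\cdot\mathbf x}$ with $1\le n\le R^4$ and $|\mathbf q|\le R$. Let $n_*\le CR^7$ be its rank plus one. By (9), $\|(1-\Pi)\varphi\|_1\preceq R^{-4}$.

Suppose (7) fails at all the values $h_n^2=h_0^2+n\varepsilon^{B/2}$, $1\le n\le n_*$. Let $\varphi_n$ be the corresponding approximate solutions. By symmetry, both $\mathcal A_{h_n}(\varphi_n,\varphi_{n'})$ and $\mathcal A_{h_{n'}}(\varphi_n,\varphi_{n'})$ are $\preceq\varepsilon^B$ in modulus. Subtracting them and using Taylor's formula gives
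$$|\dot{\mathcal A}(\varphi_n,\varphi_{n'})|\preceq n_*\varepsilon^{B/2}\qquad(n\ne n').$$
Choose a real unit vector $(b_n)$ such that $\varphi=\sum b_n\varphi_n$ has $\Pi\varphi=0$. Then $\|\varphi\|_1^2\preceq n_*R^{-8}$. With (13), this yields
$$\varepsilon^C-\varepsilon^{-C}n_*^2\varepsilon^{B/2}\le\dot{\mathcal A}(\varphi,\varphi)\le\varepsilon^{-C}R^{-1},$$
where $C$ is independent of $R$ and $B$. Take $R=\varepsilon^{-2C-1}$. Then take $B$ so large that the second term on the left is negligible and all $h_n\le(1+\varepsilon)h_0$. This is a contradiction. ∎

Since $\mathcal L_h$ is symmetric, (7) gives by duality a real-linear right inverse on $L^2_tH^r$, with norm at most $\varepsilon^{-A}$. The linear evolution is bounded on $H^r$ over time intervals of length $\varepsilon^C$. So the solution of $\mathcal L_h\chi=f$ is continuous in $H^r$, and
$$\sup_t\|\chi(t)\|_{H^r}\preceq\varepsilon^{-A}\|f\|_r. \tag{14}$$

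*Proof of the Theorem.* Fix $h$ from Lemma 5, and put $(\mathbf y,s)=(\mathbf x,t)/h_0$. Let $\vartheta$ be a cutoff supported in $\mathcal U$ and equal to one within $2C_0\delta$ of $Z_*$. Seek $\Phi_j^b=\Phi_j^a(1+W_j^b)$, with
$$W^b=\sum_n\varepsilon^nW^{(n)}(kx,kt;\mathbf y,s),\qquad W^{(0)}=W^*(z,\vartheta(z)).$$
Both $h/h_0-1$ and $kh_0$ are $O(\varepsilon)$. Apart from the error of $\Phi^a$, the equation for $W^b$ is therefore Eq. (2) about the local state $z$, plus linear terms of order $\varepsilon$ with smooth bounded coefficients. Lemma 4(c) determines each $W^{(n)}\in\mathcal S_\beta$ in turn, supported where the cutoff is. After truncation, $\Phi^b$ solves (6) with error $\preceq\varepsilon^P$ in $H^r$.

Define $t_1<0$ by $e^{\beta t_1/h_0}=\varepsilon^{A'}$. On $[-1,t_1]$ we have $\|\Phi^b-\Phi^a\|_{H^r}\preceq\varepsilon^{A'}$. There $\Phi^b+\chi$ solves (6) if $\mathcal L_h\chi$ equals the sum of three terms:

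- the error of $\Phi^b$, with the opposite sign;
- a linear term, of norm $\preceq\varepsilon^{A'}\|\chi\|_{H^r}$;
- quadratic and cubic terms in $\chi$.

Extend this source by zero after $t_1$ and apply (14). For $A'=A+C$ and large $P$, this is a contraction in $C([-1,t_1];H^r)$. Its fixed point satisfies $\|\chi\|_{H^r}\preceq\varepsilon^{P-A}$.

From $t_1$ to $0$ we solve forward in the variables $(\mathbf y,s)$. This interval has length $(A'/\beta)\log(1/\varepsilon)$ in $s$. The $\mathbf y$-derivatives of $\Phi^b$ are bounded, independently of $P$ once $\varepsilon$ is small. Gronwall's inequality thus loses only a fixed power of $\varepsilon$. We obtain an exact solution on $[-1,0]$ with
$$\sup_t\|\Phi-\Phi^b\|_{H^r_{\mathbf y}}\le\varepsilon^{P-C'},$$
where $C'$ is independent of $P$.

Undo the scaling and shift the initial time to zero. The cell has sides $L=2\pi/h\approx2\pi\varepsilon^{-6N}$ and $\ell h_0/h$, and the elapsed time is $L/2\pi$. Taking $P$ large gives (i), by Lemma 2(a).

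By Lemma 2(b) and (c), at least $cL$ period cubes of $W^*$ have $|z-Z_*|\le2C_0\delta$ throughout at the final time. Around each of them,
$$\Phi_j/\Phi_j^a=1+W_j^*(z,1)+O(\varepsilon)$$
in $C^1_{\mathbf y}$, with $z$ frozen at the centre. The factor $\Phi^a_j$ has no zeros, and the zeros in Lemma 4(b) are uniformly transversal for these states. This proves (ii). The constants $c$ and $\ell$ depend only on choices made before $r$, $p$ and $\varepsilon$. ∎

## 6 Summary

We proved that the linear threshold of counter-superflow is also the threshold for binary vortex tangles. Above it, arbitrarily small perturbations can produce any prescribed pair of links, including their mutual linking, with a line density that does not vanish with the perturbation. Below it, the flow stays close to uniform counterflow.

The proof gives a route to QT that is available arbitrarily close to $V_c$. Nested long waves dilute both components while preserving a transverse relative velocity. The resulting highly supersonic regions then amplify the waves that form the tangle.

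Our perturbations are specially constructed. By continuity of the flow, nearby initial data in $H^r$ produce the same links, so noise with full support does so with positive probability. We have not shown that this route is typical, and the energy spectrum and the trapped system remain open.
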